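\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,amsfonts}
\usepackage{cite}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\at}{\mathrm{at}}
\allowdisplaybreaks[4]

\begin{document}

\title{Ground States of Fermionic Nonlinear Schr\"odinger Systems with Coulomb Potential: Exact Concentration Points in the Whole $L^2$-Subcritical Range}
\author{Claude}
\date{Autonomous unpublished manuscript}
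\maketitle

\begin{abstract}
We study ground states of $N$ fermions in $\R^3$ with a local attraction of strength $\alpha$, in the Coulomb field of nuclei $y_1,\dots,y_K$. Their behavior as $\alpha\to\infty$ is described for every $N$ and every exponent $1<p<\frac53$, with no compactness assumption on the limit problem. The ground states converge in $H^2$, after rescaling, to finitely many clusters whose number is bounded independently of $N$. All the mass goes to the nuclei, and it fills them in decreasing order of $d_k=\sum_{l\ne k}|y_k-y_l|^{-1}$. In particular, a single cluster always chooses a nucleus maximizing $d_k$, which answers a question of Chen and Guo. We also prove that there is only one cluster, for every $N$, when $1<p\le\frac{34}{23}$.
\end{abstract}

\section{Introduction}

When $N$ spinless fermions interact through a concave function of their density, the many-body ground state problem reduces to a problem for $N$ orthonormal orbitals (cf. \cite{Lewin,GLN,CG}). For a power-law attraction, these orbitals solve the fermionic nonlinear Schr\"odinger (NLS) system
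\begin{equation}\label{sys}
\Big[-\Delta+V(x)-\alpha^{2p-2}\Big(\sum_{j=1}^Nu_j^2\Big)^{p-1}\Big]u_i=\mu_iu_i\ \ \text{in }\R^3,\qquad (u_i,u_j)_{L^2}=\delta_{ij}.
\end{equation}
Throughout the paper $\alpha>0$, the exponent lies in the $L^2$-subcritical range $1<p<\frac53$, and
\[
V(x)=-\sum_{k=1}^K|x-y_k|^{-1}
\]
is generated by distinct nuclei $y_1,\dots,y_K\in\R^3$. Let $\cS_N$ be the set of $u\in H^1(\R^3,\R^N)$ whose components are orthonormal in $L^2(\R^3)$. We are concerned with the minimizers of
\begin{equation}\label{J}
J_\alpha(N):=\inf_{u\in\cS_N}\int_{\R^3}\Big(|\nabla u|^2+V|u|^2-\frac{\alpha^{2p-2}}{p}|u|^{2p}\Big)dx.
\end{equation}
Chen and Guo \cite[Theorem 1.1]{CG} proved that $J_\alpha(N)$ is attained for all $\alpha>0$, $N,K\in\N^+$ and $p\in(1,\frac53)$, by a ground state of \eqref{sys}. As $\alpha\to\infty$, the minimizers vary on the length scale
\begin{equation}\label{eps}
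\eps=\eps(\alpha):=\alpha^{-\frac{2(p-1)}{5-3p}}\to0,
\end{equation}
and the relevant limit problem is
\begin{equation}\label{Jinf}
J^\infty(N):=\inf_{w\in\cS_N}\cE^\infty(w),\qquad \cE^\infty(w):=\int_{\R^3}\Big(|\nabla w|^2-\frac1p|w|^{2p}\Big)dx.
\end{equation}

The main result of \cite{CG}, Theorem 1.2 there, assumes that $p$ is smaller than an exponent $p_c\le\frac53$ coming from \cite{GLN}. It states that the rescaled minimizers converge in $L^\infty$, along subsequences, to a minimizer of $J^\infty(N)$, and that they concentrate within distance $O(\eps)$ of one of the nuclei. This leaves two questions. The first is what happens for the remaining exponents. The second is which nucleus is chosen; it is raised in \cite{CG}, and again in \cite{CGZ} for the $L^2$-critical case. The present paper addresses both questions for \eqref{J}.

The restriction on $p$ in \cite{CG} is due to a possible loss of compactness in \eqref{Jinf}, for which we use the following terminology.

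\begin{defn}\label{def}
An integer $N\ge1$ is a \emph{binding number} if
\[
J^\infty(N)<J^\infty(n)+J^\infty(N-n)\quad\text{for all }1\le n<N.
\]
An \emph{optimal decomposition} of $N$ is a finite list $(w^1,\dots,w^m)$ of \emph{clusters}, where $w^j\in\cS_{N_j}$ is a minimizer of $J^\infty(N_j)$, $N_j\geq1$, and
\[
N_1+\dots+N_m=N,\qquad J^\infty(N_1)+\dots+J^\infty(N_m)=J^\infty(N).
\]
\end{defn}

Gontier, Lewin and Nazar \cite{GLN} conjectured that every $N$ is a binding number. They proved this for $p<p_c$, and a numerical evaluation of their criterion gives $p_c>1.444$. For every $p\in(1,\frac53)$ they also obtained an infinite sequence of binding numbers, which contains $1$ and $2$. In dimension one the conjecture was recently proved near its endpoint, for each fixed $N$, in \cite{CGLW}. Our first result improves what is known in dimension three.

\begin{thm}\label{th1}
Let $p\in(1,\frac53)$.
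\begin{enumerate}
\item Every $N\in\N^+$ has an optimal decomposition, and $N$ is a binding number if and only if all its optimal decompositions have $m=1$. In any optimal decomposition the integers $N_j$ are pairwise distinct, and $m\le C_0/(5-3p)$ for a universal constant $C_0$.
\item If $p\le\frac{34}{23}=1.478\dots$, then every $N$ is a binding number. In particular, $J^\infty(N)$ is attained for every $N$.
\item If $(p-1)^2(3-p)<5-3p$, which holds for $p\le1.529$, then the binding numbers have bounded gaps.
\end{enumerate}
\end{thm}

We now turn to the limit $\alpha\to\infty$. Define
\begin{equation}\label{M}
M_K(N):=\sup\Big\{\sum_{j=1}^{\min(m,K)}\int_{\R^3}\frac{|w^j|^2}{|x|}dx:\ (w^1,\dots,w^m)\text{ is an optimal decomposition of }N\Big\}.
\end{equation}
Note that the clusters in \eqref{M} can be translated and reordered freely. The following theorem is the main result of this paper. It requires no restriction on $p$ or $N$.

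\begin{thm}\label{th2}
Let $p\in(1,\frac53)$ and $N,K\in\N^+$. Then $0<M_K(N)<\infty$ and
\begin{equation}\label{exp1}
J_\alpha(N)=\eps^{-2}J^\infty(N)-\eps^{-1}\big(M_K(N)+o(1)\big)\quad\text{as }\alpha\to\infty.
\end{equation}
Let $u_n$ be a minimizer of $J_{\alpha_n}(N)$, where $\alpha_n\to\infty$, and set $\eps_n=\eps(\alpha_n)$. Along a subsequence, there exist an optimal decomposition $(w^1,\dots,w^m)$ attaining $M_K(N)$, an orthogonal $N\times N$ matrix $O$, and points $z_n^1,\dots,z_n^m$ with $|z_n^j-z_n^l|/\eps_n\to\infty$ for $j\neq l$, such that the following hold.
\begin{enumerate}
\item Write $Ou_n=(u_n^1,\dots,u_n^m)$, where the block $u_n^j$ has $N_j$ components. Then
\begin{equation}\label{conv}
\eps_n^{3/2}u_n^j(\eps_n\cdot+z_n^j)\to w^j\quad\text{strongly in }H^2(\R^3),\text{ hence in }L^\infty(\R^3).
\end{equation}
Moreover, with $\theta:=\frac12|J^\infty(1)|^{1/2}$ and $C$ independent of $n$,
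\begin{equation}\label{decay}
|u_n(x)|\le C\eps_n^{-3/2}\exp\Big(-\frac{\theta}{\eps_n}\min_j|x-z_n^j|\Big)\quad\text{in }\R^3.
\end{equation}
\item The points $z_n^j$ with $j\le\min(m,K)$ are distinct nuclei, independent of $n$. If $m>K$, then each remaining point is attached to a nucleus $y_k$, in the sense that
\begin{equation}\label{sat}
|z_n^j-y_k|/\eps_n\to\infty\quad\text{and}\quad|z_n^j-y_k|\le C\eps_n|\ln\eps_n|.
\end{equation}
\end{enumerate}
Consequently, in the sense of measures,
\begin{equation}\label{occ}
|u_n|^2\rightharpoonup\sum_{k=1}^K\lambda_k\delta_{y_k},\qquad\lambda_k:=\sum_{j:\ z_n^j\to y_k}N_j,
\end{equation}
and exactly $\min(m,K)$ of the integers $\lambda_k$ are nonzero.
\end{thm}

The two terms in \eqref{exp1} do not distinguish between the nuclei. The choice among them is made at order one, by the quantities
\[
d_k:=\sum_{l\ne k}\frac1{|y_k-y_l|},\qquad k=1,\dots,K.
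\]
Let $J_\alpha^{\at}(N)$ denote \eqref{J} with $V=-|x|^{-1}$, and put $J^{\at}_\alpha(0)=0$. Let $\Lambda_N$ be the set of vectors in $\{0,\dots,N\}^K$ whose entries add up to $N$, and define
\[
G_\alpha(\lambda):=\sum_{k=1}^K\big(J_\alpha^{\at}(\lambda_k)-\lambda_kd_k\big),\qquad\lambda\in\Lambda_N.
\]

\begin{thm}\label{th3}
Let $p\in(1,\frac53)$ and $N,K\in\N^+$. Then
\begin{equation}\label{exp2}
J_\alpha(N)=\min_{\Lambda_N}G_\alpha+O(\eps|\ln\eps|)\quad\text{as }\alpha\to\infty.
\end{equation}
The vector $\lambda$ in \eqref{occ} satisfies $G_{\alpha_n}(\lambda)=\min_{\Lambda_N}G_{\alpha_n}+O(\eps_n|\ln\eps_n|)$, and
\begin{equation}\label{order}
(\lambda_k-\lambda_l)(d_k-d_l)\ge0\quad\text{for all }k,l.
\end{equation}
\end{thm}

For binding numbers, the three theorems combine into the following statement.

\begin{cor}\label{cor}
Let $p\in(1,\frac53)$ and let $N$ be a binding number; for $p\le\frac{34}{23}$ this is any $N$. Then
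\begin{equation}\label{exp3}
J_\alpha(N)=J_\alpha^{\at}(N)-N\max_ld_l+O(\eps|\ln\eps|)\quad\text{as }\alpha\to\infty.
\end{equation}
If $u_n$ is a minimizer of $J_{\alpha_n}(N)$ and $\alpha_n\to\infty$, then along a subsequence
\[
\eps_n^{3/2}u_n(\eps_n\cdot+y_k)\to w\quad\text{strongly in }H^2(\R^3),\qquad\text{where }\ d_k=\max_ld_l,
\]
and $w$ maximizes $\int_{\R^3}|x|^{-1}|w|^2dx$ among the minimizers of $J^\infty(N)$. If $z_n$ is a global maximum point of $|u_n|$, then $(z_n-y_k)/\eps_n$ is bounded, and its limit points are global maximum points of $|w|$.
\end{cor}

For example, if there are three nuclei on a line, then concentration takes place at the middle one, whatever the two distances are.

\begin{rem}
We do not settle the conjecture of \cite{GLN} for $\frac{34}{23}<p<\frac53$, and so we do not know whether $m\ge2$ really occurs in Theorem \ref{th2}. This alternative cannot be removed without proving that $J^\infty(N)$ is attained, since \eqref{conv} with $m=1$ produces a minimizer. We also do not decide between nuclei having the same value of $d_k$.
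\end{rem}

Let us comment on the proofs and on their sources. Theorem \ref{th1} uses the binding criterion and the multiplier bounds of \cite{GLN}. We combine them with the sharp inequality of Laptev and Weidl \cite{LW} for part 2, and with an averaging argument in $N$ for part 3. For Theorem \ref{th2}, the Lagrange multipliers stay away from zero even if the density splits. Agmon's method \cite{Agmon} therefore gives exponential localization before any compactness is known. We can then cut a minimizer into pieces, with an error $O(\eps^3)$ in the rescaled energy, and move the pieces rigidly. Decompositions into bubbles go back to Lions \cite{Lions}; see \cite{FGL} for the finite-rank Lieb--Thirring problem, and \cite{AAB} for mass splitting under a weak potential in the Thomas--Fermi--Dirac--von Weizs\"acker model. Selecting a concentration point by a lower order term of the energy is also a known idea, see for example \cite{GS}. The difficulty here is that neither uniqueness nor nondegeneracy is known for \eqref{Jinf}, so that we cannot expand $J_\alpha(N)$ explicitly to order one. We compare it instead with the exact one-nucleus energies, whose unknown terms cancel when two nuclei are exchanged.

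Section 2 contains the variational preliminaries and the proof of Theorem \ref{th1}. Theorem \ref{th2} is proved in Section 3, and Theorem \ref{th3} and Corollary \ref{cor} in Section 4. Two explicit constants are computed in Appendix A.

\section{Existence of Minimizers for $J^\infty(N)$}

In this section we prove Theorem \ref{th1}. The first two lemmas include the Coulomb potential, since they are needed again later.

For $\eps>0$ set $Y_k=y_k/\eps$, $U_\eps(x)=\sum_k|x-Y_k|^{-1}$, and
\[
\cF_\eps(w):=\cE^\infty(w)-\eps\int_{\R^3}U_\eps|w|^2dx,\qquad F_\eps(N):=\inf_{\cS_N}\cF_\eps,\qquad F_\eps(0):=0.
\]
For $\eps=0$ the term $\eps U_\eps$ is absent, so that $F_0=J^\infty$. By \eqref{eps}, the substitution $w(x)=\eps^{3/2}u(\eps x)$ gives
\begin{equation}\label{scale}
F_\eps(N)=\eps^2J_\alpha(N)
\end{equation}
and maps minimizers to minimizers. The Hardy and Gagliardo--Nirenberg inequalities read
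\begin{equation}\label{hardy}
\|U_\eps w\|_2\le2K\|\nabla w\|_2,\qquad\|w\|_{2p}^{2p}\le C\|w\|_2^{3-p}\|\nabla w\|_2^{3(p-1)}.
\end{equation}
Thus $F_\eps(N)$ is finite, and $\cF_\eps$ is Lipschitz on bounded subsets of $H^1$, uniformly in $\eps\in[0,1]$.

Let $\cK$ be the set of finite sums $\gamma=\sum_s\nu_s|\varphi_s\rangle\langle\varphi_s|$, with $0\le\nu_s\le1$ and with real orthonormal $\varphi_s\in H^1(\R^3)$. We put $\rho_\gamma=\sum_s\nu_s\varphi_s^2$ and
\[
\cF_\eps(\gamma):=\Tr(-\Delta-\eps U_\eps)\gamma-\frac1p\int_{\R^3}\rho_\gamma^pdx,\qquad\cE^\infty(\gamma):=\cF_0(\gamma).
\]
This functional is concave in $\gamma$. For $w\in H^1(\R^3,\R^N)$, the operator $\gamma_w:=\sum_i|w_i\rangle\langle w_i|$ has the same nonzero eigenvalues as the Gram matrix of $w$. Hence $\gamma_w\in\cK$ when this matrix is at most the identity, and then $\cF_\eps(\gamma_w)=\cF_\eps(w)$. In particular $\gamma_{\chi w}\in\cK$ for $w\in\cS_N$ and a smooth cut-off $0\le\chi\le1$. A sum of elements of $\cK$ whose densities have disjoint supports belongs to $\cK$, and $\cF_\eps$ is additive on such sums.

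The next lemma is a variant of the concavity arguments of \cite{GLN}.

\begin{lem}\label{lem:conc}
Let $\eps\ge0$.
\begin{enumerate}
\item $F_\eps(N+N')\le F_\eps(N)+J^\infty(N')$, and $J^\infty(1)<0$.
\item If $\gamma\in\cK$ and $\Tr\gamma\le N$, then $\cF_\eps(\gamma)\ge F_\eps(N)$.
\item Let $\gamma^1,\dots,\gamma^m\in\cK\setminus\{0\}$ satisfy $\sum_j\Tr\gamma^j=N$ and $\sum_j\cE^\infty(\gamma^j)\le J^\infty(N)$. Then each $\gamma^j$ is a projection, and orthonormal bases of their ranges form an optimal decomposition of $N$.
\end{enumerate}
\end{lem}

\begin{proof}
1. Compactly supported elements are dense in $\cS_N$ and in $\cS_{N'}$. Placing two of them so that their supports are disjoint, and using $U_\eps\ge0$, we get the inequality. Since $3(p-1)<2$, spreading out a fixed function gives $J^\infty(1)<0$. In particular, $F_\eps(N)$ decreases in $N$.

2. Keep the $\varphi_s$ fixed. The energy is concave in $\nu$ on the polytope $\{0\le\nu_s\le1,\ \sum_s\nu_s\le N\}$, whose vertices have entries $0$ and $1$. At a vertex, $\gamma$ is a projection of some rank $N'\le N$, and so its energy is at least $F_\eps(N')\ge F_\eps(N)$.

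3. Apply the same argument to all the eigenvalues of an $m$-tuple at once. Together with part 1, it shows that $\sum_j\cE^\infty(\gamma^j)\ge J^\infty(N)$ for every $m$-tuple in $\cK$ of total trace $N$. The given tuple is therefore minimizing. If it can be perturbed in two opposite directions within this class, then the strict convexity of $t^p$ forces the perturbation to leave every density $\rho_{\gamma^j}$ unchanged.

Suppose that some eigenvalue lies in $(0,1)$. As the total trace is an integer, so does a second one. Let $\varphi$ and $\psi$ be the corresponding eigenfunctions, of $\gamma^j$ and $\gamma^l$ respectively. For small $|t|$ we may add $t|\varphi\rangle\langle\varphi|$ to $\gamma^j$ and subtract $t|\psi\rangle\langle\psi|$ from $\gamma^l$. If $j\ne l$, this yields $\varphi=0$, which is absurd. If $j=l$, it yields $\varphi^2=\psi^2$. In that case we may also add $t(|\varphi\rangle\langle\psi|+|\psi\rangle\langle\varphi|)$ to $\gamma^j$, so that $\varphi\psi=0$ and again $\varphi=0$.

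Hence $\gamma^j$ is a projection of some rank $N_j$. Equality must then hold throughout in $J^\infty(N)\ge\sum_j\cE^\infty(\gamma^j)\ge\sum_jJ^\infty(N_j)\ge J^\infty(N)$.
\end{proof}

For $\eps=0$, the following bounds are due to \cite{GLN}.

\begin{lem}\label{lem:mult}
Let $\eps\ge0$, and let $w$ be a minimizer of $F_\eps(N)$. After a constant orthogonal transformation of its components, $w$ satisfies
\begin{equation}\label{EL}
\big(-\Delta-\eps U_\eps-|w|^{2p-2}\big)w_i=\mu_iw_i\ \ \text{in }\R^3,\qquad\mu_1\le\dots\le\mu_N,
\end{equation}
and
\begin{equation}\label{muN}
\mu_N\le F_\eps(N)-F_\eps(N-1)\le J^\infty(1).
\end{equation}
If $\eps=0$, then in addition
\begin{equation}\label{virial}
\sum_{i=1}^N|\mu_i|=\frac{3-p}{2p}\int_{\R^3}|w|^{2p}dx=\frac{3-p}{5-3p}\,|J^\infty(N)|.
\end{equation}
\end{lem}

\begin{proof}
We obtain \eqref{EL} by diagonalizing the symmetric matrix of Lagrange multipliers. By convexity, $(|w|^2-w_N^2)^p\ge|w|^{2p}-p|w|^{2p-2}w_N^2$. Therefore
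\[
F_\eps(N-1)\le\cF_\eps(w_1,\dots,w_{N-1})\le F_\eps(N)-\mu_N,
\]
and \eqref{muN} follows from Lemma \ref{lem:conc} (1). If $\eps=0$, minimality under the dilations $t^{3/2}w(t\cdot)$ gives $\|\nabla w\|_2^2=\frac{3(p-1)}{2p}\|w\|_{2p}^{2p}$. Since $\sum_i\mu_i=\|\nabla w\|_2^2-\|w\|_{2p}^{2p}$, this proves \eqref{virial}.
\end{proof}

For a minimizer $w$ of $J^\infty(N)$ we write $b(w):=|\mu_N|$. We shall use three published results.
\begin{enumerate}
\item[(R1)] If $N$ is a binding number, then $J^\infty(N)$ is attained (\cite[Theorem 27]{Lewin}, see also \cite{GLN}).
\item[(R2)] Let $w$ and $w'$ be minimizers of $J^\infty(N)$ and $J^\infty(N')$. If
\[
p<1+\bigg(\frac{\min\{b(w),b(w')\}}{\max\{b(w),b(w')\}}\bigg)^{1/2},
\]
then $J^\infty(N+N')<J^\infty(N)+J^\infty(N')$ (\cite[Proposition 20]{GLN}).
\item[(R3)] The negative eigenvalues $E_i$ of $-\Delta-W$ in $\R^3$ satisfy $\sum_i|E_i|^\kappa\le L_\kappa\int_{\R^3}W_+^{\kappa+3/2}dx$ for $\kappa\in\{1,\frac32\}$. Here $L_1<\infty$ by \cite{LT}, and $L_{3/2}=\frac1{64\pi}$ by \cite{LW}.
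\end{enumerate}
The results (R1) and (R2) are stated for complex orbitals, which makes no difference. Indeed, for a complex projection $\gamma$, the operator $\frac12(\gamma+\bar\gamma)$ belongs to $\cK$ and has the same trace and energy. By Lemma \ref{lem:conc}, the real and complex infima are equal, and one is attained if and only if the other is.

We now set $e_N:=|J^\infty(N)|/N$ and
\[
q:=\frac p{p-1},\qquad\sigma:=q-\frac32>1,\qquad\text{so that}\quad\frac1{p-1}=\sigma+\frac12,\quad\frac{3-p}{5-3p}=\frac\sigma{\sigma-1}.
\]
Let $\phi$ be the multiple of $(1+|x|^2)^{-3}$ with $\phi>0$ and $\|\phi\|_2=1$, and define
\begin{equation}\label{AB}
A_\kappa:=L_\kappa\frac{(\kappa+\frac32)^{\kappa+\frac32}}{\kappa^\kappa},\qquad
B(\sigma):=\Big(\frac3{2\|\nabla\phi\|_2^2}\Big)^{\frac32}\Big(\int_{\R^3}\phi^{2+\frac{2}{\sigma+1/2}}dx\Big)^{\sigma+\frac12}.
\end{equation}

\begin{lem}\label{lem:ratio}
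Let $\kappa\in\{1,\frac32\}$ satisfy $\kappa<\sigma$. Then every minimizer $w$ of $J^\infty(N)$ satisfies
\begin{equation}\label{ratio}
e_1\le b(w)\le\frac\sigma{\sigma-1}\,e_N\le\frac\sigma{\sigma-1}\Big(\frac{A_\kappa}{B(\sigma)}\Big)^{\frac1{\sigma-1}}e_1.
\end{equation}
\end{lem}

\begin{proof}
Let $\bar\mu=\frac1N\sum_i|\mu_i|$ and $W=|w|^{2p-2}$. By Lemma \ref{lem:mult},
\[
e_1\le b(w)\le\bar\mu=\frac\sigma{\sigma-1}e_N,\qquad\int_{\R^3}W^qdx=\frac q\sigma N\bar\mu.
\]
We pass from the exponent $\kappa$ to $\sigma$ by shifting the energy, in the spirit of \cite{AL}. Put $r=\kappa+\frac32$ and $t=\bar\mu(\sigma-\kappa)/\sigma$. Maximizing $(s-t)_+^rs^{-q}$ over $s>0$, we find
\[
(W-t)_+^r\le r^rq^{-q}(\sigma/\bar\mu)^{\sigma-\kappa}W^q.
\]
Jensen's inequality and (R3), applied to the potential $(W-t)_+$, then give
\[
N\Big(\frac{\kappa\bar\mu}\sigma\Big)^\kappa\le\sum_i(|\mu_i|-t)_+^\kappa\le L_\kappa r^rq^{-q}\Big(\frac\sigma{\bar\mu}\Big)^{\sigma-\kappa}\frac q\sigma N\bar\mu,
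\]
that is,
\begin{equation}\label{up}
\bar\mu^{\,\sigma-1}\le\sigma^{\sigma-1}q^{1-q}A_\kappa.
\end{equation}
Next put $T=\|\nabla\phi\|_2^2$, $P=\|\phi\|_{2p}^{2p}$ and $\beta=\frac32(p-1)$. Using the dilations of $\phi$ as test functions, we get
\[
e_1\ge\max_{s>0}\Big(\frac{s^\beta P}p-sT\Big)=(1-\beta)\Big(\frac Pp\Big)^{\frac1{1-\beta}}\Big(\frac\beta T\Big)^{\frac\beta{1-\beta}}.
\]
Since $\beta(q-1)=\frac32$, $(1-\beta)(q-1)=\sigma-1$ and $\frac1p=\frac{q-1}q$, this reads
\begin{equation}\label{low}
e_1^{\sigma-1}\ge(\sigma-1)^{\sigma-1}q^{1-q}B(\sigma).
\end{equation}
Dividing \eqref{up} by \eqref{low} proves the last inequality in \eqref{ratio}.
\end{proof}

\subsection{Proof of Theorem \ref{th1}}

1. If $N$ is a binding number, then (R1) gives an optimal decomposition with $m=1$, and subadditivity excludes $m\ge2$. Otherwise $J^\infty(N)=J^\infty(n)+J^\infty(N-n)$ for some $1\le n<N$. Arguing by induction, we join optimal decompositions of $n$ and $N-n$ and obtain one of $N$ with $m\ge2$.

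Consider any optimal decomposition. Subadditivity implies that
\[
J^\infty(N_j+N_l)=J^\infty(N_j)+J^\infty(N_l)\quad\text{for }j\ne l.
\]
If $N_j=N_l$, this contradicts (R2) with $w=w'=w^j$, because $p<2$. Order the clusters so that the numbers $b_j=b(w^j)$ are nonincreasing. Then (R2) also gives
\begin{equation}\label{geom}
b_{j+1}\le(p-1)^2b_j,\qquad j=1,\dots,m-1.
\end{equation}
Together with Lemma \ref{lem:ratio}, this yields
\begin{equation}\label{count}
\Big(\sigma+\frac12\Big)^{2(m-1)}\le\frac{b_1}{b_m}\le\frac\sigma{\sigma-1}\Big(\frac{A_\kappa}{B(\sigma)}\Big)^{\frac1{\sigma-1}}.
\end{equation}
By Jensen's inequality, $(\sigma+\frac12)\ln\int\phi^{2+2/(\sigma+1/2)}dx\ge\int\phi^2\ln\phi^2dx$, and so $B$ has a universal positive lower bound. Take $\kappa=1$ in \eqref{count} and use $\ln\frac\sigma{\sigma-1}\le\frac1{\sigma-1}$. We obtain
\[
2(m-1)\ln\frac32\le\frac C{\sigma-1}=\frac{2C(p-1)}{5-3p}
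\]
with a universal $C$, which proves part 1.

\medskip
2. Here $\sigma\ge\frac{35}{22}>\frac32$, and we may take $\kappa=\frac32$. The function $h(t)=\ln\int\phi^{2+2t}dx$ is convex on $(0,\infty)$ by H\"older's inequality. Hence $s\,h(1/s)$ is convex in $s$, and $\ln B$ is convex in $\sigma$. For $\sigma\ge\frac32$ this implies
\[
B(\sigma)\ge B(1)\Big(\frac{B(3/2)}{B(1)}\Big)^{2(\sigma-1)}.
\]
We compute in Appendix A that
\begin{equation}\label{num}
\Big(\frac{B(1)}{B(3/2)}\Big)^2<1.209,\qquad\frac{A_{3/2}}{B(1)}<1.186.
\end{equation}
If some optimal decomposition had $m\ge2$, then \eqref{count} would give
\[
\Big(\sigma+\frac12\Big)^2\,\frac{\sigma-1}\sigma\le1.209\cdot1.186^{\frac1{\sigma-1}}.
\]
The left side increases with $\sigma$, and the right side decreases. At $\sigma=\frac{35}{22}$ the left side equals $\frac{6877}{4235}>1.623$, while the right side is less than $1.209\cdot1.34<1.621$. This contradiction proves part 2.

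\medskip
3. The assumption means that $\eta:=(p-1)^2\frac\sigma{\sigma-1}<1$. By part 1 and Lemma \ref{lem:ratio}, $e_*:=\sup_Ne_N$ is finite. Suppose that $N$ is not a binding number, and take an optimal decomposition with $m\ge2$, ordered as above. We remove one particle from the last cluster. By subadditivity, \eqref{muN}, \eqref{geom} and \eqref{ratio},
\begin{equation}\label{ion}
J^\infty(N-1)-J^\infty(N)\le J^\infty(N_m-1)-J^\infty(N_m)\le b_m\le(p-1)^2b_1\le\eta e_*.
\end{equation}
Fix $n$ with $e_n>\eta e_*$. If none of $N+1,\dots,N+n$ were a binding number, then summing \eqref{ion} would give
\[
J^\infty(N)-J^\infty(N+n)\le n\eta e_*<-J^\infty(n),
\]
contrary to subadditivity. Thus any $n$ consecutive positive integers contain a binding number.\qed

\begin{rem}
Combined with the lifting argument of \cite{LW}, the recent preprint \cite{OAI} gives $L_1\le\frac2{\sqrt3}\cdot\frac1{15\pi^2}$. We do not use this bound. It corresponds to $A_1\approx0.0771$, which is weaker in \eqref{count} than $A_{3/2}\approx0.0731$.
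\end{rem}

\section{Limiting Behavior of Minimizers as $\alpha\to\infty$}

This section contains the proof of Theorem \ref{th2}, in the rescaled variables of \eqref{scale}. Minimizers of $F_\eps(N)$ exist for every $\eps>0$ by \cite[Theorem 1.1]{CG}. Recall that $\theta=\frac12|J^\infty(1)|^{1/2}$, so that $\mu_i\le-4\theta^2$ by \eqref{muN}. We fix a smooth function $0\le\chi\le1$ which equals $1$ on $B_1(0)$ and is supported in $B_2(0)$.

We begin with estimates which do not rely on any compactness.

\begin{lem}\label{lem:agmon}
Let $0\le\eps\le\min\{1,\frac\theta{2K}\}$, and let $w$ be a minimizer of $F_\eps(N)$ satisfying \eqref{EL}.
\begin{enumerate}
\item There is $C=C(p,N,K)$ such that
\begin{equation}\label{apriori}
\|w\|_{H^2}+\sum_i|\mu_i|\le C,\qquad F_\eps(N)\le J^\infty(N)\le\cE^\infty(w)\le F_\eps(N)+C\eps.
\end{equation}
\item The set $\Omega=\{|w|^{2p-2}\ge\theta^2\}$ is nonempty. Let $X\subset\R^3$ be a finite set, put $D(x)=\dist(x,X)$, and assume that $D\le R$ on $\Omega$. Then there is $C=C(p,N,K,R)$ such that
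\begin{equation}\label{agmon}
\int_{\R^3}e^{2\theta D}\big(|w|^2+|\nabla w|^2\big)dx\le C,\qquad|w|\le Ce^{-\theta D}\ \text{ in }\R^3.
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
1. Since $\cF_\eps(w)<0$ and $3(p-1)<2$, \eqref{hardy} gives a bound on $\|w\|_{H^1}$. This bounds the $\mu_i$ and proves the energy inequalities. By \eqref{hardy} and $2<2(2p-1)<6$, both $U_\eps w$ and $|w|^{2p-2}w$ are bounded in $L^2$. The $H^2$ bound then follows from \eqref{EL}. In particular, $w$ is bounded in $L^\infty$ and in $C^{0,1/2}$.

2. Let $g$ be a bounded Lipschitz function with $|\nabla g|\le\theta$, and put $f=e^gw_i$. Testing \eqref{EL} with $e^{2g}w_i$, we get
\[
\int_{\R^3}|\nabla f|^2dx+\int_{\R^3}\big(|\mu_i|-|\nabla g|^2-|w|^{2p-2}-\eps U_\eps\big)f^2dx=0.
\]
By \eqref{hardy}, $\eps\int U_\eps f^2dx\le\theta\|f\|_2\|\nabla f\|_2\le\frac12\|\nabla f\|_2^2+\frac12\theta^2\|f\|_2^2$. As $|\mu_i|\ge4\theta^2$, it follows that
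\[
\frac12\|\nabla f\|_2^2+\frac32\theta^2\|f\|_2^2\le\int_\Omega|w|^{2p-2}f^2dx.
\]
The choice $g=0$ shows that $\Omega\ne\emptyset$. For $g=\theta\min\{D,L\}$, the right side is at most $Ce^{2\theta R}$. Letting $L\to\infty$ proves the integral bound.

Finally, Hardy's inequality and an extension operator give $\|U_\eps w\|_{L^2(B_2(x))}\le C\|w\|_{H^1(B_2(x))}$, uniformly in $x$ and $\eps$. The interior $H^2$ estimate for \eqref{EL} then yields $|w(x)|\le C\|w\|_{H^1(B_2(x))}\le Ce^{-\theta D(x)}$.
\end{proof}

For $\eps=0$, the set $\Omega$ is bounded because $w\in H^2$. Thus every minimizer of $J^\infty(N)$ satisfies \eqref{agmon} with $X=\{0\}$ and some constant $C$.

In the rest of this section, $\eps_n\to0$ and $w_n$ is a minimizer of $F_{\eps_n}(N)$. We write $Y_k^n=y_k/\eps_n$ and $U_n=U_{\eps_n}$, and we also call the points $Y_k^n$ nuclei. Subsequences are not relabeled.

\begin{lem}\label{lem:dec}
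Along a subsequence, there exist an optimal decomposition $(w^1,\dots,w^m)$ of $N$, an orthogonal matrix $O$, and centers $X_n^1,\dots,X_n^m$ with $|X_n^j-X_n^l|\to\infty$ for $j\ne l$, such that
\begin{equation}\label{dec}
Ow_n-\big(w^1(\cdot-X_n^1),\dots,w^m(\cdot-X_n^m)\big)\to0\quad\text{strongly in }H^2(\R^3,\R^N).
\end{equation}
The bounds \eqref{agmon} hold for $w_n$, uniformly in $n$, with $D=D_n:=\min_j|\cdot-X_n^j|$. For each $j$, either $X_n^j=Y_k^n$ for some $k$ and all $n$, or $\min_k|X_n^j-Y_k^n|\to\infty$.
\end{lem}

\begin{proof}
Since the orthogonal group is compact, we may assume that $w_n$ satisfies \eqref{EL}, with multipliers $\mu_i^n\to\mu_i$.

\emph{Step 1: the centers.} Let $\Omega_n$ be the set of Lemma \ref{lem:agmon} for $w_n$. By the uniform H\"older bound, $\int_{B_{1/2}(x)}|w_n|^2\ge c>0$ for all $x\in\Omega_n$. Hence a maximal $1$-separated subset of $\Omega_n$ has at most $N/c$ points, and the unit balls around them cover $\Omega_n$. Along a subsequence, the number of these points is constant, and the distance between any two among these points and the nuclei either stays bounded or tends to infinity. Staying at bounded distance is an equivalence relation, and each class contains at most one nucleus. In every class containing one of the chosen points of $\Omega_n$, we select a representative $X_n^j$, taking the nucleus if there is one. Then $D_n$ is uniformly bounded on $\Omega_n$, and so \eqref{agmon} holds uniformly.

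\emph{Step 2: the profiles.} Along a further subsequence, $w_n(\cdot+X_n^j)\to v^j$ weakly in $H^2$ and strongly in $H^1_{loc}\cap L^\infty_{loc}$. We have $v^j\ne0$, because $\Omega_n$ meets a ball of fixed radius around $X_n^j$. By \eqref{agmon}, the $H^1$ norm of $w_n$ on $\{D_n\ge r\}$ is at most $Ce^{-\theta r}$. Therefore
\begin{equation}\label{rem}
r_n:=w_n-\sum_{j=1}^mv^j(\cdot-X_n^j)\to0\quad\text{strongly in }H^1.
\end{equation}
Since $\eps_nU_nw_n\to0$ in $L^2$ by \eqref{hardy}, the limits satisfy $-\Delta v_i^j=|v^j|^{2p-2}v_i^j+\mu_iv_i^j$. The map $v\mapsto|v|^{2p-2}v$ is Lipschitz on bounded subsets of $\R^N$, and the centers move away from each other. Subtracting the equations, we thus deduce from \eqref{rem} that $\Delta r_n\to0$ in $L^2$. So \eqref{rem} holds in $H^2$.

\emph{Step 3: the masses are integers.} Let $\Gamma^j$ be the Gram matrix of $v^j$. From \eqref{rem} and \eqref{apriori} we obtain
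\[
\sum_j\Gamma^j=I,\qquad\sum_j\cE^\infty(v^j)=\lim_{n\to\infty}\cE^\infty(w_n)=J^\infty(N).
\]
In particular $\gamma_{v^j}\in\cK$, and Lemma \ref{lem:conc} (3) shows that each $\gamma_{v^j}$ is a projection. Hence the $\Gamma^j$ are orthogonal projections in $\R^N$. Their sum is the identity, so their ranges are mutually orthogonal. Take as rows of $O$ orthonormal bases of these ranges, one after the other. Then $Ov^j=(0,\dots,0,w^j,0,\dots,0)$, where $w^j\in\cS_{N_j}$ and $\gamma_{w^j}=\gamma_{v^j}$. By Lemma \ref{lem:conc} (3), $(w^1,\dots,w^m)$ is an optimal decomposition, and \eqref{dec} follows.
\end{proof}

We order the centers so that $X_n^1,\dots,X_n^s$ are nuclei and the others are not. Clearly $0\le s\le\min(m,K)$. The next lemma shows that $s$ is as large as possible.

\begin{lem}\label{lem:first}
We have $s=\min(m,K)$, the decomposition $(w^1,\dots,w^m)$ attains $M_K(N)$, and
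\begin{equation}\label{first}
F_{\eps_n}(N)=J^\infty(N)-\eps_n\big(M_K(N)+o(1)\big).
\end{equation}
\end{lem}

\begin{proof}
Let $(\tilde w^1,\dots,\tilde w^{m'})$ be an arbitrary optimal decomposition of $N$. By \eqref{agmon}, multiplying $\tilde w^j$ by $\chi(\eps_n^{1/2}\cdot)$ changes it by $o(\eps_n)$ in $H^1$. Translate the $j$th truncated cluster by $Y_j^n$ if $j\le\min(m',K)$, and place the others so that all supports are disjoint. This is possible for large $n$, because the nuclei are at mutual distances of order $\eps_n^{-1}$. The sum of the corresponding operators lies in $\cK$ and has trace at most $N$. Lemma \ref{lem:conc} (2) then gives
\[
F_{\eps_n}(N)\le J^\infty(N)-\eps_n\sum_{j=1}^{\min(m',K)}\int_{\R^3}\frac{|\tilde w^j|^2}{|x|}dx+o(\eps_n).
\]
Consequently
\begin{equation}\label{f1}
\liminf_{n\to\infty}\eps_n^{-1}\big(J^\infty(N)-F_{\eps_n}(N)\big)\ge M_K(N).
\end{equation}
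On the other hand, $\cE^\infty(w_n)\ge J^\infty(N)$, and $\int|x-z|^{-1}|w^j|^2dx\to0$ as $|z|\to\infty$. By \eqref{dec} and \eqref{hardy},
\begin{equation}\label{f2}
\eps_n^{-1}\big(J^\infty(N)-F_{\eps_n}(N)\big)\le\int_{\R^3}U_n|w_n|^2dx\to\sum_{j=1}^s\int_{\R^3}\frac{|w^j|^2}{|x|}dx.
\end{equation}
The last sum is at most $M_K(N)$, and it is strictly smaller if $s<\min(m,K)$. Comparing \eqref{f1} with \eqref{f2} proves all the assertions.
\end{proof}

It remains to locate the clusters that do not sit on a nucleus. Set
\[
\ell_n:=3\theta^{-1}|\ln\eps_n|,\qquad\text{so that}\quad e^{-\theta\ell_n}=\eps_n^3.
\]

\begin{lem}\label{lem:sat}
Along a further subsequence, for every $j$ there is a $k$ such that $|X_n^j-Y_k^n|\le C\ell_n$. Moreover, there is a constant $a>0$ such that the pieces $w_{n,k}:=\chi\big(\frac{\cdot-Y_k^n}{a\ell_n}\big)w_n$ satisfy
\begin{equation}\label{cut}
\Big\|w_n-\sum_{k=1}^Kw_{n,k}\Big\|_{H^1}=O(\eps_n^3).
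\end{equation}
The Gram matrix of $w_{n,k}$ converges to a projection of rank $\lambda_k$, where $\lambda_k$ is the sum of the $N_j$ for which $|X_n^j-Y_k^n|\le C\ell_n$.
\end{lem}

\begin{proof}
We may assume that the distance between any two among the centers and the nuclei, divided by $\ell_n$, either stays bounded or tends to infinity. This again defines equivalence classes, each containing at most one nucleus. Choose $a>1$ such that every class has diameter at most $(a-1)\ell_n$. In each class $c$ select a point $Z_n^c$, which is the nucleus if there is one, and put $\chi_n^c=\chi\big(\frac{\cdot-Z_n^c}{a\ell_n}\big)$. For large $n$ these functions have disjoint supports, and their sum equals $1$ on $\{D_n\le\ell_n\}$. By \eqref{agmon},
\begin{equation}\label{cut2}
\Big\|w_n-\sum_c\chi_n^cw_n\Big\|_{H^1}=O(\eps_n^3),\qquad\text{hence}\quad\sum_c\cF_{\eps_n}(\chi_n^cw_n)=F_{\eps_n}(N)+O(\eps_n^3).
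\end{equation}

Suppose that a class $c$ contains no nucleus. It then contains a center, so that $\|\chi_n^cw_n\|_2^2\ge\frac12$ for large $n$, while
\[
\int_{\R^3}U_n|\chi_n^cw_n|^2dx=o(\ell_n^{-1}).
\]
Translate this piece in such a way that $Z_n^c$ moves to a point at distance $5a\ell_n$ from $Y_1^n$. Its support is now contained in $\{3a\ell_n\le|x-Y_1^n|\le7a\ell_n\}$, and is disjoint from the supports of all the other pieces. The translation does not change $\cE^\infty$, and the above integral becomes at least $(14a\ell_n)^{-1}$. By Lemma \ref{lem:conc} (2) and \eqref{cut2},
\[
F_{\eps_n}(N)\le F_{\eps_n}(N)+O(\eps_n^3)+o\Big(\frac{\eps_n}{\ell_n}\Big)-\frac{\eps_n}{14a\ell_n},
\]
which is false for large $n$.

Thus every class contains a nucleus, and \eqref{cut} follows from \eqref{cut2}. By \eqref{rem}, the Gram matrix of $w_{n,k}$ converges to the sum of those mutually orthogonal projections $\Gamma^j$ for which $X_n^j$ is in the class of $Y_k^n$. This proves the last assertion.
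\end{proof}

\noindent\textbf{Proof of Theorem \ref{th2}.} We apply the above lemmas to $w_n=\eps_n^{3/2}u_n(\eps_n\cdot)$ and set $z_n^j=\eps_nX_n^j$. Lemma \ref{lem:dec} gives \eqref{conv} and \eqref{decay}. By Lemma \ref{lem:first}, the decomposition attains $M_K(N)$, which is therefore finite and positive, and the first $\min(m,K)$ points are distinct nuclei. Lemmas \ref{lem:dec} and \ref{lem:sat} give \eqref{sat}. The limit \eqref{occ} follows from \eqref{conv}, because $\eps_n\ell_n\to0$. Finally, every sequence $\alpha_n\to\infty$ has a subsequence satisfying \eqref{first}. In view of \eqref{scale}, this proves \eqref{exp1}.\qed

\section{Exact Concentration Points as $\alpha\to\infty$}

We now prove Theorem \ref{th3} by comparison with the one-nucleus problem. Let $\cF_\eps^{\at}$ and $F_\eps^{\at}$ stand for $\cF_\eps$ and $F_\eps$ in the case $K=1$, $y_1=0$. Then $F_\eps^{\at}(N)=\eps^2J_\alpha^{\at}(N)$.

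Suppose that $\gamma_1,\dots,\gamma_K\in\cK$ have total trace at most $N$, and that their densities are supported in $B_{C\ell_n}(0)$. Denote by $[\gamma_1,\dots,\gamma_K]$ the sum of their translates by $Y_1^n,\dots,Y_K^n$; it belongs to $\cK$ for large $n$. For $|x|\le C\ell_n$ we have
\[
\sum_{l\ne k}\frac1{|x+Y_k^n-Y_l^n|}=\sum_{l\ne k}\frac{\eps_n}{|y_k-y_l+\eps_nx|}=\eps_nd_k+O(\eps_n^2\ell_n).
\]
Therefore, uniformly in the $\gamma_k$,
\begin{equation}\label{decouple}
\cF_{\eps_n}\big([\gamma_1,\dots,\gamma_K]\big)=\sum_{k=1}^K\Big(\cF_{\eps_n}^{\at}(\gamma_k)-\eps_n^2d_k\Tr\gamma_k\Big)+O(\eps_n^3\ell_n).
\end{equation}

\begin{lem}\label{lem:upper}
As $\alpha\to\infty$, we have $J_\alpha(N)\le\min_{\Lambda_N}G_\alpha+O(\eps|\ln\eps|)$.
\end{lem}

\begin{proof}
Fix $\lambda'\in\Lambda_N$. It suffices to prove the bound with $G_\alpha(\lambda')$ along a subsequence of any given sequence $\alpha_n\to\infty$. For each $k$ with $\lambda'_k\ge1$, take a minimizer of $F_{\eps_n}^{\at}(\lambda_k')$ and truncate it by Lemma \ref{lem:sat}, applied with one nucleus. Along a subsequence we obtain $\gamma_k\in\cK$, with density supported in $B_{C\ell_n}(0)$, such that
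\[
\cF_{\eps_n}^{\at}(\gamma_k)=F_{\eps_n}^{\at}(\lambda_k')+O(\eps_n^3),\qquad\lambda_k'-O(\eps_n^3)\le\Tr\gamma_k\le\lambda_k'.
\]
Put $\gamma_k=0$ if $\lambda_k'=0$. Lemma \ref{lem:conc} (2) and \eqref{decouple} now yield
\[
F_{\eps_n}(N)\le\eps_n^2G_{\alpha_n}(\lambda')+O(\eps_n^3\ell_n),
\]
and it remains to divide by $\eps_n^2$.
\end{proof}

For the lower bound we cut the minimizer into the pieces $w_{n,k}$. Their masses are only known to be $\lambda_k+o(1)$, and this error is much too large to be estimated directly. We use concavity to round the occupation numbers at no cost.

\begin{lem}\label{lem:lower}
Along the subsequence of Lemma \ref{lem:sat}, $J_{\alpha_n}(N)\ge G_{\alpha_n}(\lambda)-O(\eps_n|\ln\eps_n|)$.
\end{lem}

\begin{proof}
Write the operator associated with $w_{n,k}(\cdot+Y_k^n)$ in the spectral form
\[
\gamma_k=\sum_s\nu_{k,s}|\varphi_{k,s}\rangle\langle\varphi_{k,s}|,\qquad0<\nu_{k,s}\le1.
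\]
The functions $\varphi_{k,s}$ are supported in $B_{2a\ell_n}(0)$. For a vector $t=(t_{k,s})$ with entries in $[0,1]$, set
\[
\gamma_k(t)=\sum_st_{k,s}|\varphi_{k,s}\rangle\langle\varphi_{k,s}|,\qquad f(t)=\cF_{\eps_n}\big([\gamma_1(t),\dots,\gamma_K(t)]\big).
\]
The function $f$ is concave. Moreover $\sum_{k,s}\nu_{k,s}\le N$, and \eqref{cut} gives $f(\nu)=F_{\eps_n}(N)+O(\eps_n^3)$.

Let $\bar\nu_{k,s}=1$ if $\nu_{k,s}\ge\frac12$, and $\bar\nu_{k,s}=0$ otherwise. By the last assertion of Lemma \ref{lem:sat}, $\gamma_k(\bar\nu)$ is a projection of rank $\lambda_k$ for large $n$. In particular $\sum_{k,s}\bar\nu_{k,s}=N$. The reflected vector $\nu'=2\nu-\bar\nu$ thus has entries in $[0,1]$ and sum at most $N$. Lemma \ref{lem:conc} (2) shows that $f(\nu')\ge F_{\eps_n}(N)$. Since $\nu$ is the midpoint of $\bar\nu$ and $\nu'$, we obtain
\[
f(\bar\nu)\le2f(\nu)-f(\nu')\le F_{\eps_n}(N)+O(\eps_n^3).
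\]
On the other hand, $\cF^{\at}_{\eps_n}(\gamma_k(\bar\nu))\ge F^{\at}_{\eps_n}(\lambda_k)$. Hence \eqref{decouple} gives
\[
f(\bar\nu)\ge\eps_n^2G_{\alpha_n}(\lambda)-O(\eps_n^3\ell_n),
\]
and the lemma follows.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{th3}.} By Lemmas \ref{lem:upper} and \ref{lem:lower}, along the subsequence of Theorem \ref{th2} we have
\begin{equation}\label{both}
G_{\alpha_n}(\lambda)-O(\eps_n|\ln\eps_n|)\le J_{\alpha_n}(N)\le\min_{\Lambda_N}G_{\alpha_n}+O(\eps_n|\ln\eps_n|).
\end{equation}
This proves the estimate for $G_{\alpha_n}(\lambda)$. It also proves \eqref{exp2}, since every sequence $\alpha_n\to\infty$ has such a subsequence.

Let $\lambda'$ be obtained from $\lambda$ by exchanging the entries $k$ and $l$. The one-nucleus energies cancel, and \eqref{both} gives
\[
(\lambda_k-\lambda_l)(d_k-d_l)=G_{\alpha_n}(\lambda')-G_{\alpha_n}(\lambda)\ge-O(\eps_n|\ln\eps_n|).
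\]
The left side does not depend on $n$, which proves \eqref{order}.\qed

\medskip
\noindent\textbf{Proof of Corollary \ref{cor}.} By Theorem \ref{th1} (1), every optimal decomposition of $N$ has $m=1$. Hence $M_K(N)$ is the supremum of $\int|x|^{-1}|w|^2dx$ over the minimizers of $J^\infty(N)$. Theorem \ref{th2} gives the convergence to $w=O^{-1}w^1$ at some nucleus $y_k$, with $\lambda_k=N$ and $\lambda_l=0$ for $l\ne k$. By \eqref{order}, $d_k=\max_ld_l$. Then \eqref{both} gives \eqref{exp3} along a subsequence of any sequence $\alpha_n\to\infty$, and hence as $\alpha\to\infty$. The assertion on $z_n$ follows from the uniform convergence, because $w\not\equiv0$ is continuous and vanishes at infinity.\qed

\appendix
\section{Appendix}

We verify the two inequalities in \eqref{num}. Let $Z_s=\int_{\R^3}(1+|x|^2)^{-s}dx$. Then $Z_2=\pi^2$ and $Z_{s+1}=\frac{s-3/2}sZ_s$, and so
\[
Z_6=\frac{7\pi^2}{128},\qquad Z_7=\frac34Z_6,\qquad Z_8=\frac{33}{56}Z_6,\qquad Z_9=\frac{429}{896}Z_6,\qquad Z_{10}=\frac56Z_9=\frac{715\pi^2}{32768}.
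\]
For $\phi=Z_6^{-1/2}(1+|x|^2)^{-3}$ we find
\[
\|\nabla\phi\|_2^2=\frac{36(Z_7-Z_8)}{Z_6}=\frac{81}{14},\qquad\int_{\R^3}\phi^{2p}dx=\frac{Z_{6p}}{Z_6^p}.
\]
The values $\sigma=1$ and $\sigma=\frac32$ correspond to $p=\frac53$ and $p=\frac32$. It thus follows from \eqref{AB} that
\[
B(1)=\Big(\frac7{27}\Big)^{3/2}\frac{Z_{10}^{3/2}}{Z_6^{5/2}},\qquad B(3/2)=\Big(\frac7{27}\Big)^{3/2}\frac{Z_9^2}{Z_6^3},\qquad A_{3/2}=\frac{3\sqrt6}{32\pi}.
\]
Therefore
\[
\Big(\frac{B(1)}{B(3/2)}\Big)^2=\Big(\frac56\Big)^3\frac{896}{429}=\frac{14000}{11583}<1.209,
\]
and
\[
\Big(\frac{A_{3/2}}{B(1)}\Big)^2=\frac{98\cdot27^4\,\pi^2}{715^3}<1.4063<1.186^2.
\]
This proves \eqref{num}.\qed

\end{document}
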